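\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{con}{Conjecture}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\A}{\mathbb A}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ab}{|\cdot|}
\newcommand{\la}{\langle}
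\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}

\title[Special periods of arbitrary rank]{Special periods of arbitrary rank and the non-tempered Gan--Gross--Prasad conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the non-tempered global Gan--Gross--Prasad conjecture for orthogonal, symplectic and metaplectic groups when the smaller group carries the trivial representation or a Weil representation and its parameter is non-tempered. The ranks of both groups are arbitrary.

We prove that a global $A$-packet has a member with nonzero period if and only if the two parameters are relevant and the extended central $L$-value is nonzero. Neither genericity nor cuspidality is assumed. We then show that the remaining clause of the conjecture, a sufficient condition for an individual representation to have a nonzero period, is false. It fails for a cuspidal representation of a form of $\SO_6\times\SO_5$.
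\end{abstract}

\maketitle

\section{Introduction}

\head{Background and aim}

The global Gan--Gross--Prasad (GGP) conjecture describes, in terms of $L$-values, when a Bessel or Fourier--Jacobi period is nonzero. Its non-tempered version \cite{GGP20} covers the whole discrete spectrum. Haan and Kwon \cite{HK1} proved cases of it for
\[
(\SO_{2n},\SO_3),\qquad(\Mp_{2n},\Sp_2),\qquad(\Sp_{2n},\Mp_2),
\]
with the trivial representation or a Weil representation on the second factor. In this paper the second factor has any rank, odd orthogonal groups are allowed as the first factor, and nothing is assumed about the first representation or its parameter.

\head{Special periods}

Let $F$ be a number field with adele ring $\A$, and fix a nontrivial character $\psi$ of $F\bs\A$. Let $W\subset V$ be non-degenerate spaces over $F$, both orthogonal or both symplectic. Put $m=\dim W$ and $j=\dim V-m$. With $\Ha$ the hyperbolic plane and $r\ge0$, we assume that $W^\perp=\Ha^r\oplus\la c\ra$ in the orthogonal case. In the symplectic case $W^\perp=\Ha^r$, and we put $c=1$. The groups need not be quasi-split.

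Write $S_a$ for the irreducible representation of $\SL_2(\mathbb C)$ of dimension $a$ (it is $[a-1]$ in \cite{HK1}), and $\tau S_a$ for $\tau\boxtimes S_a$. We consider four cases. Each comes with a space $\mc T$ of automorphic forms on the smaller group and its $A$-parameter $N$. The characters $\chi_W$ and $\chi_d$ are attached to the discriminant of $W$ and to a fixed $d\in F^\times$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
Case&$G(V)\times G(W)$&$m$&$\mc T$&$N$&$l$&$\chi$\\ \hline
(B1)&$\SO(V)\times\SO(W)$&odd, $\ge3$&constants&$S_{m-1}$&$m-2$&$1$\\
(B2)&$\SO(V)\times\SO(W)$&even, $\ge4$&constants&$S_{m-1}\oplus\chi_W$&$m-2$&$1$\\
(F1)&$\Mp(V)\times\Sp(W)$&even, $\ge2$&constants&$S_{m+1}$&$m$&$1$\\
(F2)&$\Sp(V)\times\Mp(W)$&even, $\ge2$&theta series of $\omega_{\psi_d}$&$\chi_dS_m$&$m-1$&$\chi_d$\\ \hline
\end{tabular}
\end{center}

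\noindent Thus $l\ge1$, and the non-tempered summand of $N$ is $\chi S_{l+1}$. The space $\mc T$ contains all square-integrable forms with parameter $N$. For the constants this follows from weak approximation; for (F2) see \cite{Li97,Wa91}.

The pair $W\subset V$ determines a unipotent subgroup $U\subset G(V)$ and a space $\nu$ of functions on $U(\A)G(W)(\A)$. It is spanned by the Bessel character or by Jacobi theta functions (see Section~\ref{data}). For an automorphic form $\varphi$ on $G(V)$, $\varphi'\in\mc T$ and $\xi\in\nu$, put
\[
\varphi^\xi(h)=\int_{[U]}\varphi(uh)\ol{\xi(uh)}\,du,\qquad
\mc P(\varphi,\varphi',\xi)=\int_{[G(W)]}\varphi^\xi(h)\varphi'(h)\,dh .
\]
We call an irreducible discrete automorphic representation $\pi$ \emph{distinguished} if the second integral converges absolutely for all $\varphi\in\pi$, $\varphi'$ and $\xi$, and is not identically zero.

\head{The conjecture}

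For a discrete global $A$-parameter $M$ of $G(V)$, let $\mc A_M(V)$ be the space of square-integrable automorphic forms that have the Satake parameters of $M$ at almost all places. The irreducible subrepresentations of these spaces, over all pure inner forms, make up the automorphic $A$-packet of $M$.

\begin{con}[{\cite[Conjecture 9.1]{GGP20}; see also \cite[\S1]{HK2}}]
Let $\pi\boxtimes\pi'$ be an irreducible discrete automorphic representation of $G(V)\times G(W)$ with $A$-parameter $M\times N$.
\begin{enumerate}
\item[(a)] If the period is nonzero on $\pi\boxtimes\pi'$, then $(M,N)$ is relevant and $L(0,M,N)\ne0$.
\item[(b)] If $(M,N)$ is relevant and $L(0,M,N)\ne0$, then the period is nonzero on some representation with parameter $M\times N$ of a relevant pure inner form.
\item[(c)] If $(M,N)$ is relevant, $L(0,M,N)\neq0$, and $\pi_v\boxtimes\pi_v'$ has a local model at every place $v$, then the period is nonzero on $\pi\boxtimes\pi'$.
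\end{enumerate}
\end{con}

\head{Earlier results}

Non-tempered cases for $\SO_5\times\SO_4$ were treated in \cite{GG09,GS15}. The main theorem of \cite{HK1} concerns (B1) with $m=3$ and (F1), (F2) with $m=2$. It gives (a) for cuspidal $\pi$ that are generic at a finite place. It gives (b) when $M$ is the sum of $\chi S_l$ and a tempered parameter.

The closest result to ours is the more recent \cite[Theorem 1.3]{HK2}, which is about $\SO_{2n}\times\SO_3$. There (a) is proved for all cuspidal $\pi$ and (b) for all relevant $M$. That paper also locates a distinguished member in the associated $L$-packet, a question that we do not consider. Gan and Wang \cite{GW} studied the period (B1) on cusp forms by theta lifting, in connection with relative Langlands duality. Haan \cite{Ha} proved the implication from periods to $L$-values for two families of Fourier--Jacobi periods.

\head{Main theorems}

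\begin{thm}\label{main}
Let $(V,W,N)$ be in one of the cases \textup{(B1), (B2), (F1), (F2)}, and let $M$ be any discrete global $A$-parameter of $G(V)$.
\begin{enumerate}
\item[(i)] If $\mc A_M(V)$ contains a distinguished representation, cuspidal or residual, then $(M,N)$ is relevant and $L(0,M,N)\ne0$.
\item[(ii)] If $(M,N)$ is relevant, $L(0,M,N)\ne0$ and $W$ is isotropic, then $\mc A_M(V)$ contains a distinguished representation.
\end{enumerate}
\end{thm}

In the symplectic cases $W$ is always isotropic. In the orthogonal cases it is isotropic for some relevant pure inner form, since $m\ge3$. Hence clauses (a) and (b) hold in all four cases.

The conditions in the theorem are explicit (Lemma~\ref{Lvalue}). The relevant parameters are those in the following table, where $\phi_0$ is tempered and $a\in\{l,l+2\}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
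\hline
Case&$M$&$L(0,M,N)\ne0$\\ \hline
(B1), (F1), (F2)&$\phi_0\oplus\chi S_a$&always\\
(B2)&$\phi_0\oplus S_a$&if and only if $L(\frac12,\phi_0\otimes\chi_W)\ne0$\\
(B2)&$\phi_0\oplus\chi_WS_2\oplus S_a$&always\\ \hline
\end{tabular}
\end{center}

Clause (c) cannot be added to Theorem~\ref{main}.

\begin{thm}\label{counter}
Let $F=\Q$ and $m\equiv1\pmod4$ with $m\ge5$. Let $W=\la1,\dots,1\ra$ have dimension $m$, and put $V=W\oplus\la-1\ra$. There are a parameter $M$ and an irreducible $\pi\subset\mc A_M(V)$ such that
\begin{enumerate}
\item[(i)] $(M,N)$ is relevant and $L(0,M,N)\ne0$;
\item[(ii)] $\operatorname{Hom}_{\SO(W)(\Q_v)}(\pi_v,\mathbb C)\ne0$ for every place $v$;
\item[(iii)] the period over the compact quotient $[\SO(W)]$ vanishes on $\pi$.
\end{enumerate}
For $m=5$ the representation $\pi$ is cuspidal.
\end{thm}

\head{Outline of the proof}

\noindent\textbf{Step 1: Transfer of coefficients.}
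There are two quasi-split groups $G(V')$ and $G(V'')$, adjacent in a Witt tower, whose Whittaker coefficients correspond to $\mc P$ under theta lifting. They account for $a=l$ and $a=l+2$ respectively. Computations of this kind go back to \cite{Fu95,GRS97}, and general versions are due to Gomez--Zhu \cite{GZ14} and Wang \cite{Wan}. We need the computation for residual forms too.

\smallskip\noindent\textbf{Step 2: Relevance.}
At an unramified place, the full theta lift of a distinguished representation has a generic subquotient. We compare its exponents with those allowed by $M_v$. This determines the non-tempered part of $M$ and replaces the local genericity hypothesis of \cite{HK1}.

\smallskip\noindent\textbf{Step 3: Existence.}
We lift generic cusp forms to $G(V)$. For $a=l+2$ the functions $\varphi^\xi$ of the lift lie in $\ol{\mc T}$, as in \cite{HK2} for $\SO_{2n}\times\SO_3$. For $a=l$ we show that the lift, even when residual, can be lifted back by a convergent integral. Positivity of the Petersson norm then shows that the result is generic. This takes the place of the Rankin--Selberg integrals of \cite{HK1}.

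\smallskip
Section~\ref{prelim} collects the results that we quote. The three steps are prepared in Sections~\ref{transfer}, \ref{local} and~\ref{global}, and the two theorems are proved in Section~\ref{application}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Basic notation}
Let $A$ be a non-degenerate orthogonal or symplectic space of dimension $n$.
\begin{itemize}
\item If $A$ is orthogonal, $\epsilon_A=1$ and $\chi_A$ is the quadratic character attached to $(-1)^{n(n-1)/2}\det A$. If $A$ is symplectic, $\epsilon_A=-1$ and $\chi_A=1$. In case (B2) we have $\chi_V\chi_c=\chi_W$.
\item $G(A)$ is $\SO(A)$ or $\Sp(A)$. We replace $\Sp(A)$ by $\Mp(A)$, and use genuine representations, when $A$ is paired with an odd-dimensional orthogonal space.
\item If $A=\Ha^t\oplus A^{(t)}$, then $P_t$ is the parabolic subgroup with Levi factor $\GL_t\times G(A^{(t)})$, and $N_t$ is its unipotent radical. The upper unipotent subgroup of $\GL_t$ is $Z_t$.
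\item Jacquet modules and exponents are normalized. For a character $\mu$ of $\GL_1$ we write $|\mu|=\ab^{e(\mu)}$. On metaplectic groups the Weil factor is normalized so that $\omega_{\psi_a}$ has parameter $\chi_aS_n$.
\end{itemize}
Automorphic forms are $K$-finite. The estimates below also hold for smooth vectors, with constants that are continuous seminorms. We may therefore test non-vanishing on smooth vectors.

\subsection{Global $A$-parameters}
A discrete $A$-parameter is a multiplicity-free sum $\bigoplus\tau_iS_{a_i}$, with the $\tau_i$ self-dual and cuspidal, whose type, dimension and determinant are those prescribed by the group. It is \emph{tempered} if all $a_i=1$. We identify $\tau S_a$ with the isobaric sum of $\tau\ab^{(a-1)/2},\dots,\tau\ab^{(1-a)/2}$. Isobaric sums are determined by almost all of their Satake parameters, and every entry $\mu$ of a Satake parameter of $\tau_i$ has $|e(\mu)|<\frac12$ \cite{JS81}.

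\begin{fac}[\cite{Art13,GI18,Sh24}]\label{arthur}
Every cuspidal representation of $G(A)$ has, at almost all places, the Satake parameters of an isobaric representation of a general linear group. For a discrete representation of $\Mp(A)$, this isobaric representation is an $A$-parameter.
\end{fac}

Every automorphic Hecke eigenform therefore has an isobaric parameter. If $\rho_1\otimes\dots\otimes\rho_s\otimes\pi_0$ lies in its cuspidal support, then
\begin{equation}\label{supp}
\text{its parameter contains }\rho_1\boxplus\rho_1^\vee\boxplus\dots\boxplus\rho_s\boxplus\rho_s^\vee .
\end{equation}
In particular, an automorphic form with a tempered discrete parameter is cuspidal.

\subsection{Relevance and the extended central $L$-value}
Two discrete parameters are \emph{relevant} if they can be written as $M=\bigoplus\tau_iS_{a_i}$ and $N=\bigoplus\tau_iS_{b_i}$ with $a_i,b_i\ge0$ and $|a_i-b_i|=1$. Using completed $L$-functions, one puts
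\[
L(s,M,N)=\frac{L(s+\frac12,M\times N)}{L(s+1,M,\mathrm{Ad})\,L(s+1,N,\mathrm{Ad})},
\]
where $\mathrm{Ad}$ is $\mathrm{Sym}^2$ for the symplectic parameter and $\wedge^2$ for the orthogonal one.

\begin{lem}\label{Lvalue}
In our four cases, $(M,N)$ is relevant if and only if
\begin{equation}\label{shape}
M=\phi\oplus\chi S_a,\qquad a\in\{l,l+2\},
\end{equation}
where either $\phi=\phi_0$ is tempered, or we are in case \textup{(B2)} and $\phi=\phi_0\oplus\chi_WS_2$ with $\phi_0$ tempered. In case \textup{(B2)} with $\phi$ tempered,
\[
\operatorname{ord}_{s=0}L(s,M,N)=\operatorname{ord}_{s=1/2}L(s,\phi\otimes\chi_W).
\]
For all other relevant $M$ the order is $0$.
\end{lem}

\begin{proof}
The first assertion is immediate from the definition. The triples $(\tau_i;a_i,b_i)$ are $(\chi;a,l+1)$, the triples $(\tau;1,0)$ for $\tau\subset\phi_0$, and in case (B2) one of $(\chi_W;0,1)$ and $(\chi_W;2,1)$.

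Expand all factors by the Clebsch--Gordan rule. At real points outside $(0,1)$, the function $L(s,\tau_i\times\tau_k)$ is finite and nonzero, except for simple poles at $0$ and $1$ when $\tau_i=\tau_k$. Also $L(1,\tau,\mathrm{Ad})$ is finite and nonzero for $\tau\subset\phi_0$. The factors that involve a single index $i$ give a pole of order $2\min(a_i,b_i)$ in both the numerator and the denominator.

For $i\ne k$, the numbers of irreducible $\SL_2$-components in the numerator and the denominator are
\[
\min(a_i,b_k)+\min(a_k,b_i)\qquad\text{and}\qquad\min(a_i,a_k)+\min(b_i,b_k).
\]
Each component has order $-2$ if $\tau_i=\tau_k$, order $\operatorname{ord}_{s=1/2}L(s,\tau_i\times\tau_k)$ if $a_i\not\equiv a_k\pmod2$, and order $0$ otherwise. In the first two situations the two numbers agree, except for the pairs $(\tau;1,0)$, $(\chi_W;0,1)$. For these they are $1$ and $0$.
\end{proof}

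\subsection{Theta correspondence}
Let $(A,B)$ consist of one orthogonal and one symplectic space, with Weil representation $\omega_{A,B}$. Thus $\omega_{\la a\ra,B}=\omega_{\psi_a}$. Put $l(A,B)=\dim A-\dim B-\epsilon_A=-l(B,A)$. For a form $f$ on $G(B)$ and $\Phi\in\omega_{A,B}$, the theta lift is
\[
\theta_\Phi(f)(g)=\int_{[G(B)]}\theta_\Phi(g,b)\ol{f(b)}\,db .
\]
The lift in the other direction is defined in the same way. When the double integral converges absolutely,
\begin{equation}\label{adj}
\la\theta_\Phi(f),\varphi\ra=\la\theta_\Phi(\varphi),f\ra .
\end{equation}

Write elements of $N_r\subset G(A)$ as $(t,s)$, where $t\in(A^{(r)})^r$ and $s$ is a symmetric or skew-symmetric matrix. In the mixed model $\omega_{A,B}=\mc S(B^r)\otimes\omega_{A^{(r)},B}$ one has
\begin{equation}\label{mixed}
\begin{aligned}
\omega(b)\Phi(x)&=\omega_{A^{(r)},B}(b)\,\Phi(b^{-1}x),&&b\in G(B),\\
\omega(g)\Phi(x)&=\chi_B(\det g)|\det g|^{\dim B/2}\,\Phi(xg),&&g\in\GL_r,\\
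\omega(t,s)\Phi(x)&=\psi\bigl(\tfrac12\operatorname{tr}(s\Gr x)\bigr)\,\varrho\bigl(\textstyle\sum_it_i\otimes x_i\bigr)\Phi(x).
\end{aligned}
\end{equation}
Here $\Gr x$ is the Gram matrix and $\varrho$ is the Heisenberg representation.

\begin{fac}\label{theta}
In \textup{(i)} and \textup{(iv)}, orthogonal groups are full orthogonal groups.
\begin{enumerate}
\item[(i)] \textup{(\cite{Ho89,Ku86,MVW87,Wa90})} At an archimedean place or a place of odd residue characteristic, a nonzero full theta lift of an irreducible representation has finite length and a unique irreducible quotient. For unramified data, this quotient is spherical if the given representation is.
\item[(ii)] \textup{(\cite{Ku86,Ra82})} If $l(A,B)\ge0$, corresponding spherical representations have parameters related by
\[
M_A=\chi_A\chi_BM_B\oplus\chi_BS_{l(A,B)} .
\]
The same relation holds, in either direction, between a global Hecke eigenform and a nonzero convergent lift of it.
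\item[(iii)] \textup{(\cite{Ra84})} If $f$ is cuspidal on $G(B)$, the constant term of $\theta_\Phi(f)$ along $P_t$ is a lift of $f$ to $G(A^{(t)})$, on which $\GL_t$ acts by $\chi_B|\det|^{(t-l(A,B))/2}$.
\item[(iv)] \textup{(\cite{Ra84})} If an irreducible local representation $\tau$ of $\OO(A)$ has a nonzero lift to $G(B_1)$ and $\tau\otimes\det$ has one to $G(B_2)$, then $\dim B_1+\dim B_2\ge2\dim A$.
\end{enumerate}
\end{fac}

\section{Bessel and Fourier--Jacobi coefficients of theta lifts}\label{transfer}

\subsection{Bessel and Fourier--Jacobi data}\label{data}
A \emph{datum} on $A$ with scalar $c$ is a decomposition
\[
A=\Ha^r\oplus Fe\oplus A_0\ \text{ with }\la e,e\ra=c,\qquad\text{or}\qquad A=\Ha^r\oplus A_0,
\]
according as $A$ is orthogonal or symplectic. Its \emph{codimension} is $\dim A-\dim A_0$. Put $U_A=Z_rN_r$, and define a representation $\nu_A$ of $U_AG(A_0)$ as follows. The group $Z_r$ acts by $\psi(z)=\psi(\sum z_{i,i+1})$. If $A$ is orthogonal, $(t,s)$ acts by $\psi(\la t_r,e\ra)$ and $G(A_0)$ acts trivially. If $A$ is symplectic, the space is $\omega_{\la c\ra,A_0}$, and $N_r$ acts through its Heisenberg quotient with coordinates $(t_r,s_{rr})$. Globally we realize $\nu_A$ by theta functions.

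For $W\subset V$ these are the objects $U$ and $\nu$ of the introduction, and $f^\xi$ is defined in the same way for every datum. If $\dim A_0\le1$, then $f^\xi(1)$ is a Whittaker coefficient $\mc W(f)$. The word \emph{generic} refers to this Whittaker datum. We say \emph{$c$-generic} when the scalar has to be named.

\subsection{The transfer identity}
On a Siegel set of $G(B)$, let $H_1,H_2,\dots$ be the logarithms of the absolute values of the torus coordinates, and put $\hgt=\exp\sum|H_i|$. We use the standard bounds
\begin{equation}\label{bound}
\sum_{x\in B(F)^r}|\Phi_1(b^{-1}x)|\ll\hgt(b)^r,\qquad
|\theta_{\Phi_2}(b)|\ll\hgt(b)^{\frac12\dim A^{(r)}}
\end{equation}
for $\Phi_1\in\mc S(B(\A)^r)$ and $\Phi_2\in\omega_{A^{(r)},B}$. The second one is uniform in the Heisenberg variable.

We call a form $f$ on $G(B)$ \emph{$A$-integrable} if $|f|\le\beta$ for a function $\beta$ on $[G(B)]$ that changes by bounded factors under right translation by compact sets and satisfies $\int\beta\cdot\hgt^{\dim A/2}<\infty$. Cusp forms have this property. The lift of an $A$-integrable form converges absolutely and is an automorphic form on $G(A)$.

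\begin{prop}[cf.\ \cite{GZ14,Wan}]\label{trans}
Let $A$ and $B$ carry data of codimensions $n+1$ and $n$ with the same scalar. If $B$ is orthogonal and $B_0=0$, let $G(B)$ mean $\OO(B)$. Let $f$ be an $A$-integrable automorphic form on $G(B)$. Then the integrals
\begin{equation}\label{inner}
\int_{[G(B_0)]}\int_{[U_B]}\ol{f(uhb)}\,\xi'(uh)\,\theta_{\Phi_0}(1,h)\,du\,dh,
\end{equation}
with $b\in G(B)(\A)$, $\xi'\in\nu_B$ and $\Phi_0\in\omega_{A_0,B_0}$, converge absolutely. One of them is nonzero if and only if $\theta_\Phi(f)^\xi\ne0$ for some $\Phi$ and some $\xi\in\nu_A$. If $\dim B_0\le1$, then each $\theta_\Phi(f)^\xi$ is a theta function of $\omega_{A_0,B_0}$; it is constant if $B_0=0$.
\end{prop}

\begin{proof}
Use the model \eqref{mixed} attached to the datum of $A$, and take $\Phi=\Phi_1\otimes\Phi_2$. By \eqref{bound}, all the sums and integrals below converge absolutely.

Integration over $s$ retains those $x\in B(F)^r$ with $\Gr x=0$ if $A$ is orthogonal, and with $\Gr x=\operatorname{diag}(0,\dots,0,c)$ if $A$ is symplectic. Suppose that such an $x$ is linearly dependent. Its $Z_r(F)$-orbit contains a tuple with some $x_i=0$. If $i<r$, the root subgroup $(i,i+1)$ of $Z_r$ fixes this tuple, and $\psi(z)$ is nontrivial on that subgroup. If $i=r$, then $A$ is orthogonal, and $t_r$ acts trivially at this tuple but nontrivially in $\nu_A$. In both cases the orbit contributes zero.

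By Witt's theorem the independent tuples form one $G(B)(F)$-orbit. Let $f_1,f_2,\dots$ be the isotropic basis vectors in the datum of $B$. We choose a representative $x^0$ and carry out the integration over $t$ there.
\begin{itemize}
\item If $A$ is orthogonal, take $x^0=(f_1,\dots,f_r)$ and write
\[
\omega_{A^{(r)},B}=\mc S\bigl((A^{(r)})^r\bigr)\otimes\omega_{Fe,B_0}\otimes\omega_{A_0,B_0}.
\]
Then $t$ acts at the point $y$ by $\psi(\sum\la t_i,y_i\ra)$. The integral over $t$ is evaluation at $y=(0,\dots,0,e)$.
\item If $A$ is symplectic, take $x^0=(f_1,\dots,f_{r-1},e)$ and write
\[
\omega_{A_0,B}=\mc S(A_0^{r-1})\otimes\omega_{A_0,Fe}\otimes\omega_{A_0,B_0}.
\]
The integral over $t_1,\dots,t_{r-1}$ is evaluation at $y=0$. The integral over $t_r$ is the inner product of the middle factor with $\xi$.
\end{itemize}
In both cases we obtain a map
\[
\ev\colon\omega_{A^{(r)},B}\otimes\ol{\nu_A}\longrightarrow\nu_B\otimes\omega_{A_0,B_0}
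\]
whose image contains all pure tensors. By \eqref{mixed} with $A$ and $B$ interchanged, it is equivariant for $G(A_0)$ and for the stabilizer $R=(R\cap U_B)G(B_0)$ of $x^0$.

It remains to integrate over $[Z_r]$. The equation $ux^0=x^0z$ defines an isomorphism $U_B/(R\cap U_B)\simeq Z_r$. For symplectic $B$ we choose the representative $u$ in $Z_r\subset U_B$. After evaluating at $x^0$ and applying $\ev$, the operators $\omega(z)$ and $\omega(u^{-1})$ agree. Now unfold the sum over the orbit and substitute $b\mapsto ub$. The integrals over $[Z_r]$ and $[R]$ combine to give
\begin{equation}\label{unfold}
\theta_\Phi(f)^\xi(1)=\int_{R(\A)\bs G(B)(\A)}\Phi_1(b^{-1}x^0)\,I(b)\,db,
\end{equation}
where $I(b)$ is the integral \eqref{inner} with $\xi'\otimes\Phi_0$ replaced by $\ev(\omega(b)\Phi_2\otimes\ol\xi)$. (The character that appears differs from that of $\nu_B$ by signs. These are removed by conjugating with a rational diagonal element, which only translates $f$.)

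By Fubini's theorem, the majorant of $I(b)$ formed from $\beta$ and $\hgt$ is finite for almost all $b$. It changes boundedly under compact translations, so it is finite for all $b$, and $I$ is continuous. If all the integrals \eqref{inner} vanish, so does \eqref{unfold}. Otherwise choose $\Phi_2$ and $\xi$ with $I\ne0$. The map $b\mapsto b^{-1}x^0$ is a continuous injection of the $\sigma$-compact space $R(\A)\bs G(B)(\A)$ into $B(\A)^r$. It carries $I(b)\,db$ to a nonzero Radon measure, which does not annihilate every $\Phi_1$. This proves the equivalence.

Finally let $\dim B_0\le1$, and let $\Phi$ and $\xi$ be $K$-finite. As a function on $G(A_0)(\A)$, the integrand of \eqref{unfold} lies in a fixed finite sum of $K$-isotypic spaces of theta functions of $\omega_{A_0,B_0}$. This sum is finite-dimensional, so it also contains the integral.
\end{proof}

At a finite place the same computation applies to coinvariants, since twisted Jacquet functors are exact. It gives the local form of the identity \cite{GZ14}:
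\begin{equation}\label{loc}
(\omega_{A,B}\otimes\ol{\nu_A})_{U_A}\simeq\operatorname{ind}_{U_BG(B_0)}^{G(B)}(\nu_B\otimes\omega_{A_0,B_0}).
\end{equation}
Here $\operatorname{ind}$ is compact induction. The formula also holds with full orthogonal groups.

\subsection{The two auxiliary groups}
Put $D=\la-d\ra$ in case (F2) and $D=0$ otherwise. Then $\ol{\mc T}$ is the space of theta functions of $\omega_{D,W}$. Let $V'$ and $V''$ be the spaces of type opposite to $V$ with data $D\subset V'$ and $D\subset V''$ of codimensions $j+1$ and $j-1$. The space $V''$ is defined only for $j\ge1$.

In the Bessel cases $V'$ and $V''$ are symplectic of dimensions $j\pm1$. In the Fourier--Jacobi cases $V'=\Ha^r\oplus\la1\ra\oplus D$ and $V''=\Ha^{r-1}\oplus\la1\ra\oplus D$; in case (F1) we use their full orthogonal groups. In every case
\[
l(V,V')=l,\qquad l(V,V'')=l+2,\qquad\chi_{V'}=\chi_{V''}=\chi .
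\]

\begin{cor}\label{three}
\begin{enumerate}
\item[(i)] Let $\pi$ be an irreducible discrete representation of $G(V)$ consisting of $V'$-integrable forms. Then $\mc P$ converges absolutely on $\pi$, and $\pi$ is distinguished if and only if its lift to $G(V')$ is generic.
\item[(ii)] Let $\sigma$ be a cuspidal representation of $G(V'')$. For $\varphi$ in its lift to $G(V)$, the functions $\varphi^\xi$ lie in $\ol{\mc T}$. They are not all zero if and only if $\sigma$ is generic.
\item[(iii)] If $W$ is isotropic, every generic cuspidal representation of $G(V')$ has a nonzero lift to $G(V)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition~\ref{trans} to $(A,B)=(V',V)$, $(V,V'')$ and $(V,V')$. For the last pair write $W=\Ha\oplus W_1$, and use the datum $W_1\subset V$ of codimension $j+2$.
\end{proof}

\section{Distinguished unramified representations}\label{local}

Let $\pi\subset\mc A_M(V)$ be irreducible. Fix a finite place of odd residue characteristic at which $\pi$ and all the data are unramified, and omit it from the notation in this section. Then $M$ is a sum of \emph{blocks} $\mu S_b$, with $\mu$ an unramified character and $|e(\mu)|<\frac12$. The multiset of blocks is stable under $\mu\mapsto\mu^{-1}$. A \emph{first exponent} of a representation is a character of $\GL_1$ that occurs in its Jacquet module along $P_1$.

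\begin{lem}\label{first}
Every first exponent $\mu$ of $\pi$ has $e(\mu)<\frac12$.
\end{lem}

\begin{proof}
If $\mu^2\ne1$, pair $\mu S_b$ with $\mu^{-1}S_b$. If $\mu^2=1$, pair the blocks $\mu S_b$ and $\mu S_{b'}$ with $b\equiv b'\pmod 2$ as long as this is possible. Each pair $\mu S_b\oplus\mu^{-1}S_{b'}$ is the sum of the segment
\[
\mu\ab^{-(b-1)/2},\ \dots,\ \mu\ab^{(b'-1)/2}
\]
and its dual, and this segment is the parameter of a character of a general linear group. Hence $\pi$ is a subquotient of the representation induced from these characters and from the spherical representation $\pi_0$ attached to the unpaired blocks. By the geometric lemma, a first exponent of $\pi$ is either $\mu\ab^{-(b-1)/2}$ for some block $\mu S_b$, or a first exponent of $\pi_0$.

A quadratic block whose parity is opposite to that of $M$ has even multiplicity. So at most two blocks are unpaired, say $\mu_1S_{b_1}$ and $\mu_2S_{b_2}$, with distinct quadratic characters $\mu_i$. If there are fewer than two, $\pi_0$ is a character or an even Weil representation, and its first exponent, if any, is $\mu_1\ab^{-(b_1-1)/2}$.

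If there are two, $\pi_0$ is a subquotient of a representation induced from characters in $\mu_2\ab^{\mathbb R}$ and from a character or an even Weil representation that accounts for $\mu_1S_{b_1}$. So each first exponent of $\pi_0$ equals $\mu_1\ab^{-(b_1-1)/2}$ or lies in $\mu_2\ab^{\mathbb R}$. The same holds with the indices interchanged. Each first exponent of $\pi_0$ is therefore one of the $\mu_i\ab^{-(b_i-1)/2}$.
\end{proof}

\begin{lem}\label{dominant}
Let $\rho$ be a generic irreducible subquotient of an unramified principal series of $G(V')$, where we take the full orthogonal group if $V'$ is orthogonal. Then $\rho$ has an exponent $(\mu_1,\dots,\mu_k)$ along the Borel subgroup with $e(\mu_1)\ge\dots\ge e(\mu_k)$ and $e(\mu_i)>-\frac12$ for all $i$. The only possible exception is that $\mu_k=\chi_c\ab^{-1/2}$ when $G(V')$ is metaplectic.
\end{lem}

\begin{proof}
Choose an exponent for which $(e(\mu_1),\dots,e(\mu_k))$ is lexicographically largest. Then $\rho$ embeds in the corresponding principal series. For any standard Levi subgroup $L$, it therefore embeds in a representation induced from an irreducible subquotient $\rho_L$ of the principal series of $L$. By the heredity of Whittaker models, $\rho_L$ is generic. By Frobenius reciprocity, its exponents are exponents of $\rho$.

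Suppose that the real part of our exponent is negative on a simple coroot, and take $L$ of semisimple rank one attached to it. By maximality, the reflected exponent does not occur in $\rho_L$. So $\rho_L$ is the Langlands subrepresentation of a reducible principal series. It is then one-dimensional, or an even Weil representation of $\Mp_2$. Among these, only the even Weil representation with exponent $\chi_c\ab^{-1/2}$ is $c$-generic. For the split even orthogonal group, we can moreover invert $\mu_k$ by an element of determinant $-1$. It follows that the $e(\mu_i)$ are non-increasing, and that $e(\mu_k)\ge0$ unless $G(V')$ is metaplectic and $\mu_k=\chi_c\ab^{-1/2}$.

In this last case it remains to exclude $e(\mu_{k-1})=-\frac12$. If that holds and $\mu_{k-1}\ne\mu_k$, we may interchange the two characters, which contradicts what was just proved. If $\mu_{k-1}=\mu_k$, take $L$ with classical factor $\Mp_4$. By maximality, the $\Mp_4$-factor of $\rho_L$ has the exponent $(\mu_k,\mu_k)$. By the Langlands classification only one irreducible representation has this exponent. The exponent occurs in the representation induced from the character $\chi_c\circ\det$ of $\GL_2$, which is not generic. This is a contradiction.
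\end{proof}

\begin{prop}\label{unram}
Suppose that $\ol\pi\otimes\nu\otimes\omega_{D,W}$ has a $UG(W)$-invariant functional that does not vanish identically when the first argument is the spherical vector. Then, for some $a\in\{l,l+2\}$, the blocks $\mu S_b$ of $M$ with $b\ge2$ are those of $\chi S_a$ or, in case \textup{(B2)} only, those of $S_a\oplus\chi_WS_2$.
\end{prop}

\begin{proof}
We work with full orthogonal groups. In the Bessel cases, replace $\pi$ by the spherical representation of $\OO(V)$ that contains it. Average the functional over $\OO(W)/\SO(W)$, using an integral representative. The result is still nonzero.

Let $\Theta'$ and $\Theta''$ be the full theta lifts of $\pi$ for $V'$ and $(V')^{(1)}$. By \eqref{loc}, $\Theta'$ is generic, so it has a generic irreducible subquotient $\rho$. By Fact~\ref{theta}(i), $\Theta'$ is indecomposable, so all of its subquotients have the same cuspidal support. Hence $\rho$ lies in an unramified principal series with parameter $M'$, where
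\begin{equation}\label{sat}
M=\chi\chi_VM'\oplus\chi S_l
\end{equation}
as multisets of characters. Let $(\mu_1,\dots,\mu_k)$ be the exponent of $\rho$ given by Lemma~\ref{dominant}. The entries of $M'$ are the $\mu_i^{\pm1}$ and some unitary characters.

Kudla's filtration \cite{Ku86} of the Jacquet module of $\omega_{V',V}$ along $P_1\subset G(V')$ has two terms. Tensor it with $\pi^\vee=\ol\pi$ and take coinvariants. This gives an exact sequence
\[
J\longrightarrow\operatorname{Jac}_{P_1}\Theta'\longrightarrow\chi_V\ab^{(l+1)/2}\boxtimes\Theta''\longrightarrow0 .
\]
Up to a quadratic twist, the characters of $\GL_1$ that occur in $J$ are first exponents of $\ol\pi$. By Lemma~\ref{first} they have $e<\frac12$.

Suppose that $e(\mu_1)\ge\frac12$. Then $\mu_1=\chi_V\ab^{(l+1)/2}$, and $(\mu_2,\dots,\mu_k)$ is an exponent of $\Theta''$. If also $e(\mu_2)\ge\frac12$, the same argument for $\Theta''$ gives $e(\mu_2)=(l+3)/2>e(\mu_1)$, which is impossible.

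By \eqref{sat} and Lemma~\ref{dominant}, the entries of $M$ with $e\ge\frac12$ are therefore those of $\chi S_l$, at most one further $\chi\ab^{(l+1)/2}$, and in case (B2) at most one further $\chi_W\ab^{1/2}$. A block $\mu S_b$ with $b\ge2$ and $e(\mu)\ne0$, or its dual, would give an entry with $e=\frac{b-1}2+|e(\mu)|\notin\frac12\mathbb Z$. So $\mu$ is unitary in every block with $b\ge2$. These blocks are then determined by the entries with $e\ge\frac12$, and the proposition follows.
\end{proof}

\section{The global theta lifts between $G(V)$ and the auxiliary groups}\label{global}

In this section $M=\phi\oplus\chi S_a$ is a discrete parameter as in \eqref{shape}. Put $B=V'$ if $a=l$. If $a=l+2$, assume $j\ge1$ and put $B=V''$. Then $l(V,B)=a$. A comparison of types, dimensions and determinants shows that $M'=\chi\chi_V\phi$ is a discrete parameter of $G(B)$. Let $\mc C$ be the space of cusp forms on $G(B)$ with parameter $M'$, and let $\theta(\mc C)$ be the span of their lifts to $G(V)$.

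\subsection{Generic cusp forms}

\begin{fac}\label{descent}
\begin{enumerate}
\item[(i)] \textup{(\cite{GRS11})} Every tempered discrete parameter of a quasi-split special orthogonal or symplectic group is the parameter of a generic cuspidal representation.
\item[(ii)] \textup{(\cite{Fu95,JS07}; see \cite[Theorem 1.1]{HK2})} A generic cuspidal representation of $\SO(\Ha^k\oplus\la c\ra)$ with parameter $M_0$ has a nonzero lift to $\Mp_{2k}$ if and only if $L(\frac12,M_0)\ne0$. The lift is then cuspidal and $c$-generic.
\end{enumerate}
\end{fac}

In (i) the Whittaker datum can be prescribed. Indeed, the rational points of the adjoint torus act transitively on generic characters and preserve near equivalence classes.

\begin{prop}\label{generic}
The space $\mc C$ is generic if and only if $L(0,M,N)\neq0$.
\end{prop}

\begin{proof}
Outside case (B2) both conditions hold, by Fact~\ref{descent}(i) and Lemma~\ref{Lvalue}. In case (B2) write $G(B)=\Mp_{2k}$, and note that $\chi_cM'=\chi_W\phi$. There is nothing to prove if $k=0$.

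Let $\phi$ be tempered. If $L(\frac12,\chi_W\phi)\ne0$, apply Fact~\ref{descent} with $M_0=\chi_cM'$ to obtain a generic member of $\mc C$. Conversely, let $\mc C$ be generic. By Proposition~\ref{trans} its lift to $\SO(\Ha^k\oplus\la c\ra)$ is generic. This lift has parameter $M_0$, so it is cuspidal. By \eqref{adj}, a generic irreducible summand of it has a nonzero lift to $\Mp_{2k}$. Hence $L(\frac12,M_0)\ne0$.

Now let $M'=M''\oplus\chi_cS_2$ with $M''$ tempered. We must show that $\mc C$ is generic. Put $X=\Ha^{k-1}\oplus\la c\ra$, and take a generic cuspidal representation $\tau$ of $\SO(X)$ with parameter $\chi_cM''$. Fix a finite place $v$. By Fact~\ref{theta}(iv), one of the two extensions of $\tau_v$ to $\OO(X)=\SO(X)\times\mu_2$ has zero lift to $\Mp_{2i}$ for all $i<k$. After adjusting the sign at a second place, this is the local component of an automorphic extension of $\tau$. The lift of that extension to $\Mp_{2k}$ is generic by Proposition~\ref{trans}. It is cuspidal with parameter $M'$ by Fact~\ref{theta}(ii) and (iii).
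\end{proof}

\subsection{Square-integrability and convergence}

\begin{lem}\label{L2}
We have $\theta(\mc C)\subset\mc A_M(V)$.
\end{lem}

\begin{proof}
The lifts have parameter $M$ by Fact~\ref{theta}(ii). By Fact~\ref{theta}(iii), their exponent along $P_t$ is negative if $t<a$. By Langlands' criterion \cite[I.4.11]{MW95}, it suffices to show that $\mc C$ has zero lift to $G(V^{(t)})$ for $t\ge a$.

Suppose not, and put $b=2t-a\ge a$. By Fact~\ref{theta}(ii), the isobaric sum $\phi$ contains $\chi S_b$. The shape of $\phi$ forces $b\le2$, and hence $b=a$. Then $\chi S_a$ occurs twice in $M$, which is not the case for a discrete parameter.
\end{proof}

\begin{lem}\label{conv}
Suppose that $a=l$, or that we are in case \textup{(B2)} with $\phi$ tempered. Then every $\varphi\in\mc A_M(V)$ is $V'$-integrable.
\end{lem}

\begin{proof}
Let $P$ be a standard parabolic subgroup along which $\varphi$ has a nonzero cuspidal component. By \eqref{supp}, its Levi factor is $\GL_1^t\times G(V^{(t)})$, where a split $\SO_2$ counts as $\GL_1$. Moreover $t\le\lceil a/2\rceil$ if $\phi$ is tempered, and $t\le a/2+1$ otherwise. In case (B2), $l\ge2$ is even. So $t\le l$ under either hypothesis.

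By \cite[I.4.1]{MW95}, $|\varphi|$ is bounded on a Siegel set by a finite sum of functions
\[
\exp\bigl(\la\rho_0+\lambda,H\ra-C\|H^P\|\bigr)(1+\|H\|)^{n_0}.
\]
Here $\rho_0$ is the half-sum of the positive roots, $\lambda$ is the real part of a cuspidal exponent along some $P$, $H^P$ is the component of $H$ orthogonal to $\mathfrak a_P$, and $C$ is as large as we wish. The measure contributes $e^{-2\la\rho_0,H\ra}$. So it suffices to show that
\[
\la\lambda-\rho_0,H\ra+\tfrac12\dim V'\sum_i|H_i|=\la\lambda,H\ra+\sum_{i=1}^t\Bigl(i-\frac{l+1}2\Bigr)|H_i|
\]
is negative for all $H\ne0$ in the closed positive chamber of $\mathfrak a_P$. The first term on the right is negative because $\varphi$ is square-integrable. The partial sums of the coefficients in the second term are $k(k-l)/2\le0$ for $k\le t$, and $|H_1|\ge\dots\ge|H_t|$. So the second term is at most $0$ by partial summation.
\end{proof}

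\begin{lem}\label{const}
In case \textup{(B2)}, let $\varphi$ be a $V'$-integrable automorphic form on $G(V)$. The constant term of a lift $\theta_\Phi(\varphi)$ along $P_1'\subset G(V')$, the stabilizer of an isotropic line, is a sum $T_0+T_1$ with the following properties.
\begin{enumerate}
\item[(i)] $T_0$ has exponent $\chi_V\ab^{(l+1)/2}$, and it vanishes if all lifts of $\varphi$ to $G(V'')$ vanish.
\item[(ii)] Each exponent of $T_1$ is $\chi_V\ol\mu$ for an exponent $\mu$ of $\varphi$ along $P_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the model $\mc S(V)\otimes\omega_{V'',V}$. Integration over $s$ retains the $x\in V(F)$ with $\la x,x\ra=0$. The term $x=0$ is $T_0$, and (i) follows from \eqref{mixed}.

The nonzero isotropic vectors, if there are any, form one orbit; let $x^0$ span the line fixed by $P_1$. Write $\omega_{V'',V}=\mc S(V'')\otimes\omega_{V'',V^{(1)}}$. At a multiple of $x^0$, the integral over $t$ is evaluation at $0\in V''$. Thus
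\[
T_1(g')=\int_{P_1(F)\bs G(V)(\A)}K(g',g)\ol{\varphi(g)}\,dg,\qquad
K(g',g)=\sum_{\alpha\in F^\times}\vartheta\bigl(\omega(g',g)\Phi(\alpha x^0,0)\bigr),
\]
where $\vartheta$ is the theta distribution on $\omega_{V'',V^{(1)}}$. By \eqref{mixed}, $K$ is left $N_1(\A)$-invariant in $g$, and
\[
K(ug',ug)=\chi_V(u)\,\delta_{P_1'}^{1/2}(u)\,\delta_{P_1}^{1/2}(u)\,K(g',g),\qquad u\in\GL_1(\A).
\]
We may therefore replace $\varphi$ by its constant term along $P_1$. The substitution $g\mapsto ug$ then gives (ii).
\end{proof}

\begin{prop}\label{back}
Let $a=l$, and let $\mc D$ be the span of the lifts of $\theta(\mc C)$ back to $G(V')$. Then $\mc D\subset\mc C$. If $\mc C$ is generic and $W$ is isotropic, then $\mc D$ is generic.
\end{prop}

\begin{proof}
By Lemmas~\ref{L2} and~\ref{conv}, $\mc D$ is a well-defined space of automorphic forms, and it has parameter $M'$. If $\phi$ is tempered, $\mc D$ is cuspidal by \eqref{supp}.

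Otherwise we are in case (B2), and \eqref{supp} shows that a non-cuspidal member of $\mc D$ has an exponent $\chi_c\ab^{\pm1/2}$ along $P_1'$. By Lemma~\ref{const} and Fact~\ref{theta}(iii), the possible exponents are $\chi_V\ab^{(l+1)/2}$ and $\chi_V\ab^{(1-l)/2}$. A coincidence requires $l=2$ and $\chi_W=1$, and then $S_2$ occurs twice in $M$. Hence $\mc D\subset\mc C$ in this case too.

Write $\mc C=\mc D\oplus\mc D^\perp$. For $f\in\mc D^\perp$ and any $\Phi$, \eqref{adj} gives
\[
\|\theta_\Phi(f)\|^2=\la\theta_\Phi(\theta_\Phi(f)),f\ra=0 .
\]
If $W$ is isotropic, Corollary~\ref{three}(iii) now shows that $\mc W$ vanishes on $\mc D^\perp$. So if $\mc W$ is nonzero on $\mc C$, it is nonzero on $\mc D$.
\end{proof}

\section{Application to the GGP conjecture}\label{application}

\subsection{From periods to parameters}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\pi\subset\mc A_M(V)$ be distinguished. The period is nonzero on a pure tensor, so Proposition~\ref{unram} applies at almost all places. Its alternatives have different restrictions to $\SL_2(\mathbb C)$, so the same alternative holds at all these places. By strong multiplicity one, the non-tempered part of $M$ is that of $\chi S_a$ or, in case (B2), of $S_a\oplus\chi_WS_2$.

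This gives \eqref{shape} unless $a=l=1$. In that case $M$ is tempered and $\pi$ is cuspidal. By Corollary~\ref{three}(i), $\pi$ has a nonzero lift to $G(V')$. So $\chi\subset M$ by Fact~\ref{theta}(ii). Thus $(M,N)$ is relevant in all cases.

By Lemma~\ref{Lvalue}, it remains to prove $L(0,M,N)\ne0$ in case (B2) with $\phi$ tempered. By Proposition~\ref{generic}, we must show that $\mc C$ is generic. All forms in $\mc A_M(V)$ are $V'$-integrable by Lemma~\ref{conv}.

If $a=l$, the lift of $\pi$ to $G(V')$ is generic by Corollary~\ref{three}(i). It has the tempered parameter $M'$, so it lies in $\mc C$.

Let $a=l+2$, and write $\mc A_M(V)=\theta(\mc C)\oplus\mc K$ as an orthogonal sum. Take $\varphi\in\mc K$. Its lifts to $G(V'')$ have parameter $M'$, so they lie in $\mc C$. They are orthogonal to $\mc C$ by \eqref{adj}, and hence they vanish.

A lift $f$ of $\varphi$ to $G(V')$ has parameter
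\[
M'\boxplus\chi_V\ab^{(l+1)/2}\boxplus\chi_V\ab^{-(l+1)/2}.
\]
By \eqref{supp}, the only proper parabolic subgroup along which $f$ can have a cuspidal component is $P_1'$. The exponents of $\varphi$ along $P_1$ are negative, and $T_0=0$ in Lemma~\ref{const}. So the exponents of $f$ along $P_1'$ are negative, and $f$ is square-integrable. But the displayed sum is not an $A$-parameter, since it does not contain $\chi_V\ab^{(l-1)/2}$. Hence $f=0$ by Fact~\ref{arthur}.

By Corollary~\ref{three}(i), $\mc P$ vanishes on $\mc K$. It is therefore nonzero on $\theta(\mc C)$, and $\mc C$ is generic by Corollary~\ref{three}(ii).
\end{proof}

\subsection{From parameters to periods}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Write $M$ as in \eqref{shape}. First suppose that $j=0$ and $a=l+2$. Dimensions and determinants force case (F2), with $\chi_d=1$ and $M=S_{m+1}$. The trivial representation is then distinguished, since $\mc P(1,\xi,\xi)=\|\xi\|^2$.

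In all other cases Section~\ref{global} applies. The space $\mc C$ is generic by Proposition~\ref{generic}. By Lemma~\ref{L2}, $\theta(\mc C)$ is a direct sum of irreducible subrepresentations of $\mc A_M(V)$. We show that one of them is distinguished.

If $a=l$, some summand has a generic lift to $G(V')$ by Proposition~\ref{back}. It is distinguished by Lemma~\ref{conv} and Corollary~\ref{three}(i).

If $a=l+2$, then by Corollary~\ref{three}(ii) the functions $\varphi^\xi$, for $\varphi\in\theta(\mc C)$, lie in $\ol{\mc T}$ and are not all zero. The members of $\mc T$ are square-integrable. So $\mc P$ converges absolutely, and $\mc P(\varphi,\ol{\varphi^\xi},\xi)=\|\varphi^\xi\|^2$ is nonzero on some summand.
\end{proof}

\begin{rem}
The isotropy of $W$ was used only for $a=l$. Note also that Theorem~\ref{main} holds for every $U(\A)G(W)(\A)$-equivariant regularization of $\mc P$ that agrees with the integral where the latter converges. Indeed, for non-cuspidal $\pi$ the proof of relevance used only equivariance, and all the other periods that occurred were shown to converge.
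\end{rem}

\subsection{Failure of the criterion for an individual representation}

\begin{proof}[Proof of Theorem~\ref{counter}]
We are in case (B1) with $j=1$, $c=-1$, $\chi_V=1$ and $G(V')=\SL_2$. Orient $\SO_2(\mathbb R)$ so that $\omega_\psi$ has positive weights.

Let $\tau$ be the cuspidal representation of $\mathrm{PGL}_2(\A)$ attached to the newform of weight $2$ and level $11$. Put $M=\mathrm{Ad}(\tau)\oplus S_{m-2}$. Since $\tau$ is not dihedral, $\mathrm{Ad}(\tau)$ is cuspidal, and (i) follows from Lemma~\ref{Lvalue}.

In the $L$-packet of $\SL_2$ attached to $\tau$, choose $\sigma$ as follows. For each prime $p$, let $\sigma_p$ be the $(-1)$-generic member. Let $\sigma_\infty$ be the discrete series with weights $2,4,6,\dots$, which is $c'$-generic exactly for $c'>0$. As $\tau$ is not dihedral, every member of the packet is cuspidal automorphic \cite{LL79}. In particular $\sigma$ is globally $c'$-generic for some rational $c'$, and necessarily $c'>0$.

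Now $V=\Ha\oplus\la1,\dots,1\ra$ with $m-1\ge4$ diagonal entries, so $V$ has a datum of codimension $3$ with scalar $c'$. By Proposition~\ref{trans} and Lemma~\ref{L2}, the lift of $\sigma$ is a nonzero subspace of $\mc A_M(V)$. Let $\pi$ be an irreducible summand. At every place there is an equivariant surjection
\begin{equation}\label{onto}
\omega_v\longrightarrow\pi_v\boxtimes\sigma_v .
\end{equation}

We prove (ii). At a prime $p$, compose \eqref{onto} with the $(-1)$-Whittaker functional of $\sigma_p$. By \eqref{loc}, $\pi_p$ is a quotient of $C_c^\infty(\SO(W)\bs\SO(V))$. So $\pi_p^\vee=\ol{\pi_p}$, and hence $\pi_p$, has a nonzero $\SO(W)$-invariant functional.

At the real place, use the Fock model $\mathbb C[z_1,\dots,z_m,w]$. The vector $1$ is fixed by $\SO(W)(\mathbb R)$ and has weight $(m-1)/2$. The subspace of this weight consists of the polynomials whose monomials have equal degrees in $z$ and in $w$. The Lie algebra of $\SO(V)$ contains operators with leading terms $z_iw$. By induction on the degree, this subspace is generated by $1$ under that Lie algebra. Since $(m-1)/2$ is even and at least $2$, it is a weight of $\sigma_\infty$. Hence \eqref{onto} is nonzero on $1$, and $\pi_\infty$ has a nonzero vector fixed by the compact group $\SO(W)(\mathbb R)$. This proves (ii).

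Suppose that $\pi$ is distinguished. By Lemma~\ref{conv}, Corollary~\ref{three}(i) and Proposition~\ref{back}, its lift to $\SL_2$ is cuspidal and has a $(-1)$-generic irreducible summand $\sigma'$. Both $\sigma_\infty$ and $\sigma_\infty'$ correspond to irreducible representations of $\OO(V)(\mathbb R)$ that contain $\pi_\infty$. These two representations are equal or differ by $\det$. Since $2+2<2\dim V$, they are equal by Fact~\ref{theta}(iv). Then $\sigma'_\infty\simeq\sigma_\infty$ by Fact~\ref{theta}(i). But $\sigma_\infty$ is not $(-1)$-generic. This contradiction proves (iii).

Finally let $m=5$. The space $V^{(1)}=\la1,1,1,1\ra$ is anisotropic over $\Q_2$, so only discrete series of $\SL_2(\Q_2)$ lift to it. As $\tau_2$ is unramified, $\sigma_2$ is not a discrete series. Hence $\pi$ is cuspidal by Fact~\ref{theta}(iii).
\end{proof}

\end{document}
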